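\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\def\GG{{\mathbb G}}\def\KK{{\mathbb K}}\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}\def\AA{{\mathbb A}}\def\PP{{\mathbb P}}
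\def\bq{{\mathbf q}}
\renewcommand{\ge}{\geqslant}\renewcommand{\le}{\leqslant}

\begin{document}
\title[Root subgroups in arbitrary characteristic]{Root subgroups on affine spherical varieties\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine spherical variety of a connected reductive group $G$ over an algebraically closed field of characteristic $p\ge0$. We classify the $G$-normalized additive group actions on~$X$. If $p\ne2,3$, or if $p=3$ and the open orbit has smooth stabilizers, they are in bijection with an explicit set of Demazure roots. In the remaining cases the answer involves further invariants of the divisors of~$X$. For $p\ge5$ we also determine which prime divisors stable under a Borel subgroup $B$ can be moved by a $B$-normalized action. All $G$-stable ones can, while colors are subject to a condition that is invisible in characteristic zero. Both combinatorial descriptions fail for $p=2$ and $p=3$, already for horospherical varieties.
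\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic $p\ge0$. When an algebraic group $F$ acts on a variety~$X$, a subgroup $\GG_a\subseteq\Aut(X)$ normalized by $F$ is called an \emph{$F$-root subgroup}, and the character by which $F$ acts on it is its \emph{weight}. On an affine toric variety the root subgroups for the acting torus are parametrized by Demazure roots, whatever the characteristic \cite{De,LL}.

Now let $G$ be a connected reductive group, $B\subseteq G$ a Borel subgroup, and $X$ an affine spherical $G$-variety. The problem of describing the $G$-root subgroups on $X$ goes back to Langlois and Perepechko~\cite{LP}. For $p=0$, Arzhantsev and Avdeev~\cite{AA} solved it when $X$ is horospherical or, more generally, has no colors of type~$a$. They also showed that every $G$-stable prime divisor of a horospherical $X$ is moved by a $B$-root subgroup, and conjectured the same for all~$X$. Avdeev and Zhgoon~\cite{AZ1} proved this conjecture and found the colors that can be moved. Later work deals with non-affine horospherical varieties \cite{AZ2,BHK}, orbits of higher codimension \cite{Sh,AZ3}, and non-closed fields~\cite{TZ}. All of it is set in characteristic zero and relies on complete reducibility, on locally nilpotent derivations, or on the local structure theorem of~\cite{BLV}. For $p>0$ the first two tools are lost, and the general form of the third gives only a finite morphism in place of an isomorphism~\cite{Kn93}.

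In this paper we classify the $G$-root subgroups with no restriction on $X$ or on~$p$. Let $M$ be the weight lattice of~$X$, let $\mathcal V$ be its valuation cone, and let $\varkappa(D)$ be the linear form on $M$ defined by a $B$-stable prime divisor~$D$. If $-\varkappa(D)\in\mathcal V$, put
\begin{equation}\label{eq_RD}
\mathfrak R_D=\{e\in M\cap\mathfrak X(G)\mid\langle\varkappa(D),e\rangle=-1,\ \langle\varkappa(D'),e\rangle\ge0\text{ for all }D'\ne D\},
\end{equation}
where $D'$ runs over the $B$-stable prime divisors. Otherwise put $\mathfrak R_D=\varnothing$. Our main result (Theorem~\ref{thm_main}) says that \emph{taking the weight is a bijection from the $G$-root subgroups on $X$ onto $\bigsqcup_D\mathfrak R_D$}, provided that $p\ne2,3$, or that $p=3$ and the open orbit has smooth stabilizers. It is deduced from a classification valid for every~$p$ (Theorem~\ref{thm_general}). There one has to know in addition whether a certain fibration attached to $D$ is generically an affine line, and for $p=2$ the weights may be proper fractions of the elements of~$\mathfrak R_D$. Positivity conditions on colors of the kind $-\varkappa(D)\in\mathcal V$ also occur in Pezzini's study of automorphisms of wonderful varieties~\cite{Pe}.

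For $p\ge5$ we then determine the $B$-stable prime divisors moved by $B$-root subgroups (Theorem~\ref{thm_divisors}). The conjecture of \cite{AA} remains true. The criterion of \cite{AZ1} for colors does not: one must add inequalities between the powers of $p$ that Knop~\cite{Kn14} attaches to colors. For $p\ge5$ both theorems rest on a computation of scheme-theoretic stabilizers in the unipotent radical of~$B$, which leads to a product decomposition of suitable open subsets of~$X$. For toroidal embeddings of particular homogeneous spaces, such decompositions were studied by Tange~\cite{Ta}.

The restrictions on $p$ cannot be dropped. For $p=2$ and $p=3$ we construct two horospherical varieties with the same combinatorial data such that a $G$-stable divisor is moved by a $G$-root subgroup on one of them and by no $B$-root subgroup on the other. For $p=2$, Theorems~\ref{thm_main} and~\ref{thm_divisors} fail even with smooth stabilizers. We leave two questions open: whether Theorem~\ref{thm_divisors} holds for $p=3$ with smooth stabilizers, and whether the denominators occurring for $p=2$ can exceed~$2$.

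After the preliminaries of \S\,\ref{sec_prelim}, we collect in \S\,\ref{sec_basic} the properties of $B$-root subgroups that hold for all~$p$. In \S\,\ref{sec_G} we classify $G$-root subgroups. Stabilizers are computed in \S\,\ref{sec_stab}, the combinatorial theorems are deduced in \S\,\ref{sec_main}, and \S\,\ref{sec_ex} contains the examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{General notation and conventions}

Stabilizers, images, intersections, fibers and fixed loci are scheme-theoretic. Thus an orbit $Gx\simeq G/G_x$ is a smooth variety, but $G_x$ need not be smooth. The character group of $F$ is $\mathfrak X(F)$.

Fix a maximal torus $T\subseteq B$. Let $B^-$ be the opposite Borel subgroup and let $U$, $U^-$ be the unipotent radicals of $B$,~$B^-$. We write $\Pi\subseteq\Delta^+$ for the simple and the positive roots, $U_\gamma$ for the subgroup of $G$ attached to a root~$\gamma$, $e_\gamma^{(i)}$ for the divided powers of a root vector, and $P_\alpha\supseteq B$ for the minimal parabolic subgroup attached to $\alpha\in\Pi$. For a power $q$ of~$p$, let $U_\gamma[q]\subseteq U_\gamma$ be the Frobenius kernel of order~$q$, and put $U_\gamma[\infty]=U_\gamma$. For group schemes, distributions and cohomology we refer to~\cite{Ja}.

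Root subgroups are not affected by central isogenies, so we assume that $G$ is the product of a torus and a simply connected group. Hypotheses on smoothness of stabilizers may be checked for the group originally given. The groups $G(\KK)$ and $B(\KK)$ are generated by tori, so they have no nontrivial homomorphisms to finite groups or to~$\ZZ$.

\begin{theorem}[Grosshans \cite{Gr}]\label{thm_Gr}
Let $G$ act rationally on a commutative $\KK$-algebra~$A$. Then $A$ is integral over the subalgebra generated by $G\cdot A^U$, and $A$ is finitely generated if and only if $A^U$ is.
\end{theorem}

\subsection{Root subgroups}

A $\GG_a$-action on an irreducible affine variety $\Spec A$ is given by a homomorphism $\varphi\colon A\to A[s]$, $\varphi(f)=\sum_i s^i\partial_i(f)$. We always parametrize a $\GG_a$-subgroup $H$ by an action with trivial scheme-theoretic kernel. This action is unique up to rescaling~$s$, and the derivation $\partial_1$ is nonzero. The subgroup $H$ is an $F$-root subgroup of weight $\mu$ if and only if $g\partial_ig^{-1}=\mu(g)^i\partial_i$ for all $g\in F$ and all~$i$.

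The function $f\mapsto-\deg_s\varphi(f)$ is a valuation, and the top coefficient of $\varphi(f)$ lies in~$A^H$. If $k$ is the fraction field of~$A^H$, then $kA=k[t]$ is a polynomial ring and $\varphi(t)\in t+k[s]$; see \cite[\S\,2]{CM}.

\subsection{Spherical varieties and related notions}\label{ss_sph}

Let $X$ be a spherical $G$-variety, that is, a normal $G$-variety with an open $B$-orbit~$Bx$, and put $O=Gx$. Let $M$ be the lattice of weights of $B$-semiinvariant rational functions, let $f_\lambda$ be the function of weight $\lambda$ with $f_\lambda(x)=1$, and put $N=\Hom(M,\ZZ)$. Let $\mathcal D^B$ be the set of $B$-stable prime divisors. Those that are not $G$-stable form the set $\mathcal D$ of \emph{colors}. For $D\in\mathcal D^B$ define $\varkappa(D)\in N$ by $\langle\varkappa(D),\lambda\rangle=\ord_Df_\lambda$. A group \emph{moves} $D$ if it does not preserve~$D$, and $\alpha\in\Pi$ moves $D$ if $P_\alpha$ does. The following facts hold for all $p$ and all stabilizers; see \cite[\S\S\,2--4]{Kn14}.
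\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $X$ has finitely many $B$-orbits. A simple root $\alpha$ moves at most two colors, and their open $B$-orbits are the non-open $B$-orbits of $P_\alpha x$~\cite{Kn95}. If there are two such colors, they are said to be of \emph{type~$a$}.
\item\label{S2} A $G$-invariant $\QQ$-valued valuation $v$ of $\KK(X)$ is determined by the element $\lambda\mapsto v(f_\lambda)$ of~$N_\QQ$. These elements form the valuation cone $\mathcal V$~\cite{Kn91}.
\item\label{S3} Let $P\supseteq B$ be the parabolic subgroup defined by the simple roots that move no color, and let $P_u$ be its unipotent radical. Then $\dim X=\dim P_u+\rk M$~\cite{Kn93}.
\end{enumerate}
If $X$ is affine, the elements $\varkappa(D)$ are nonzero and generate a strictly convex cone~$\mathcal E$. The algebra $\KK[X]^U$ is then spanned by the $f_\lambda$ with $\lambda$ in the monoid $\Gamma=M\cap\mathcal E^\vee$.

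\subsection{Equations of colors}

Let $\mathcal S(O)$ be the group of nonzero rational functions on $G$ that are semiinvariant for $B$ on the left and for $G_x$ on the right. These are the $B$-semiinvariant rational sections of $G$-linearized line bundles on~$O$. Let $\Lambda(O)$ be the lattice of their $B$-weights.

As $\KK[G]$ is factorial, the pullback of a color $D$ under $g\mapsto gx$ has an equation~$s_D$, which is $B$-semiinvariant of some dominant weight~$\lambda_D$. The unit $s_D(gh)/s_D(g)$ on $G\times G_x$ is left $B$-invariant and so does not depend on~$g$. Hence $s_D\in\mathcal S(O)$, and $\mathcal S(O)$ is generated by the~$s_D$, the characters of~$G$, and the constants. Put
\[
m_{D,\alpha}=\langle\alpha^\vee,\lambda_D\rangle\qquad(\alpha\in\Pi).
\]
This number is positive exactly when $\alpha$ moves~$D$. For colors of type $a$ it is the number $q_{D,\alpha}$ of~\cite{Kn14}. If $s\in\mathcal S(O)$ has weight~$\lambda$, then
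\begin{equation}\label{eq_degree}
\langle\alpha^\vee,\lambda\rangle=\sum_{D\in\mathcal D}m_{D,\alpha}\ord_Ds.
\end{equation}
For $p>0$, let $q_\alpha$ be the largest power of $p$ dividing all the $m_{D,\alpha}$, or equivalently all elements of $\langle\alpha^\vee,\Lambda(O)\rangle$. We put $q_\alpha=\infty$ if $\alpha$ moves no color, and write $\bq(O)=(q_\alpha)_{\alpha\in\Pi}$.

\section{Basic properties of $B$-root subgroups}\label{sec_basic}

In this section and the next, $X$ is an affine spherical $G$-variety and $A=\KK[X]$. Call $D\in\mathcal D^B$ \emph{extremal} if $\varkappa(D)$ spans an extremal ray of $\mathcal E$ containing no $\varkappa(D')$ with $D'\ne D$. The next statement adapts arguments of \cite{AA} to arbitrary~$p$.

\begin{proposition}\label{prop_basic}
Let $H$ be a $B$-root subgroup on $X$ of weight~$\mu$. Then $H$ moves at most one $D\in\mathcal D^B$, and it acts trivially on $A^U$ if it moves none. If $H$ moves~$D$, the following assertions hold.
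\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\lambda\in\Gamma$, the function $f_\lambda$ is $H$-invariant if and only if $\langle\varkappa(D),\lambda\rangle=0$.
\item One has $\mu\in M_\QQ$, $\langle\varkappa(D),\mu\rangle<0$, and $\langle\varkappa(D'),\mu\rangle\ge0$ for $D'\ne D$. In particular, $D$ is extremal.
\item A simple root that moves $D$ also moves another color.
\item For $z$ in the open $B$-orbit of~$D$, the group scheme $U_z$ is $B$-conjugate to~$U_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of $B$ preserving $Hx\simeq\AA^1$ act transitively on the cofinite subset $Hx\cap Bx$. An infinite group of automorphisms of $\AA^1$ preserves no finite set with two or more points. So the open set $HBx$ contains at most one $B$-orbit besides~$Bx$. A divisor moved by $H$ meets $HBx$, and hence is the closure of that orbit. This gives uniqueness. It also gives~(d), because $H$ commutes with~$U$.

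If the divisor of $f\in A$ is $H$-stable, then $\varphi(f)/f$ is a unit of $A[s]$, hence equals~$1$. The converse is clear. This proves (a) and the claim about~$A^U$.

Take $\lambda\in\Gamma$ with $\langle\varkappa(D),\lambda\rangle>0$ and let $\partial_rf_\lambda$ be the top coefficient of~$\varphi(f_\lambda)$. It is $H$-invariant of weight $\lambda+r\mu$, so $\langle\varkappa(D),\lambda+r\mu\rangle=0$. Each $D'\ne D$ is $H$-stable, so $\ord_{D'}\partial_rf_\lambda\ge\ord_{D'}f_\lambda$. This proves~(b). Finally, $\partial_1$ is a $B$-eigenvector in the rational $G$-module of derivations of~$A$, so $\mu$ is dominant. Now (c) follows from (b) and \eqref{eq_degree} applied to~$f_{r\mu}$.
\end{proof}

\section{$G$-root subgroups}\label{sec_G}

\subsection{The fibration attached to a divisor}

Let $D\in\mathcal D^B$ be extremal with $-\varkappa(D)\in\mathcal V$. This is the case whenever $\mathfrak R_D\ne\varnothing$. Let $\rho\in N$ be the primitive vector on the ray of~$\varkappa(D)$, and let $v$ be the $G$-invariant valuation corresponding to~$-\rho$. The $G$-module $\{f\in A\mid v(f)>0\}$ has no $B$-eigenvectors, so it is zero. Hence $v$ is trivial on the fraction field $k$ of the $G$-stable subalgebra
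\[
A_D=\{f\in A\mid v(f)\ge0\}.
\]
We note four properties of~$k$.
\begin{itemize}
\item It is algebraically closed in $\KK(X)$, because $A_D$ is integrally closed in~$\KK(X)$.
\item Its $B$-weights form the lattice $M\cap\rho^\perp$, which is generated by $\Gamma\cap\rho^\perp$.
\item The valuation $\ord_D$ is trivial on~$k$, because no $B$-eigenvector of $A_D$ vanishes on~$D$.
\item It is generated by a finite-dimensional $G$-submodule of~$A_D$. Hence $k=\KK(Y)$ for an equivariant morphism $\pi\colon O\to Y=Gy$ with $y=\pi(x)$.
\end{itemize}

\begin{definition}
The divisor $D$ is \emph{cylindrical} if $\KK(X)=k(t)$ for some $t$ with $v(t)<0$.
\end{definition}

\begin{lemma}
If $D$ is cylindrical, then $kA=k[t]$.
\end{lemma}

\begin{proof}
The ring $kA$ is a localization of~$A$. So it consists of the functions on $\PP^1_k$ that are regular outside a nonempty finite set of places. The group $G(\KK)$ permutes these places, so each such place $w$ is a $G$-invariant valuation. Since $w$ is trivial on~$k$, its image in $N_\QQ$ is~$c\rho$ for some~$c$. If $c\ge0$, then $w\ge0$ on $A^U$ and hence on~$A$ by Theorem~\ref{thm_Gr}, which is false. So $c<0$, and $w$ is proportional to $v$ by~\ref{S2}. But $v$ is the place $t=\infty$.
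\end{proof}

Let $D$ be cylindrical. Then $\deg_t=-d_Dv$, where the positive integer $d_D$ is the degree of any $f_\lambda$ with $\langle\rho,\lambda\rangle=1$. The group $G$ preserves $\deg_t$, so it acts on the ring $k[\bar t,\bar t^{-1}]$ of leading terms. Let $M_D\supseteq M$ be the lattice of weights of homogeneous $B$-semiinvariants of this ring. Such an element of degree $j$ and weight $\nu$ satisfies
\begin{equation}\label{eq_j}
j=d_D\langle\rho,\nu\rangle.
\end{equation}
Indeed, for $\langle\rho,\lambda\rangle=1$, its $d_D$-th power divided by the leading term of $f_\lambda^j$ lies in~$k$.

Choose a finite-dimensional $G$-submodule $V\subseteq A\cap(k+kt)$ not contained in~$k$. The equivariant map $V\to k\bar t$ defines an equivariant rational map $Y\dashrightarrow\PP(V^*)$, which is a morphism by homogeneity. So $k\bar t$ is the space of rational sections of a $G$-linearized line bundle $\mathcal L$ on~$Y$. It contains a $B$-eigenvector by the Lie--Kolchin theorem.

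\subsection{The classification}

\begin{theorem}\label{thm_general}
Let $p$ be arbitrary. Every $G$-root subgroup on $X$ is determined by its weight and moves exactly one $D\in\mathcal D^B$. This divisor is cylindrical and $\mathfrak R_D\ne\varnothing$. For any cylindrical~$D$, the set of weights of the $G$-root subgroups moving $D$ is
\[
\{\mu\in M_D\mid d_D\mu\in\mathfrak R_D\}.
\]
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $H$ be a $G$-root subgroup of weight~$\mu$. The subalgebra $A^H$ is $G$-stable and integrally closed in~$A$, so it does not contain $A^U$ by Theorem~\ref{thm_Gr}. By Proposition~\ref{prop_basic}, $H$ moves a unique~$D$, which is extremal. By part (a) of that proposition, the $G$-invariant valuation $-\deg_s\varphi(\cdot)$ maps to a negative multiple of~$\varkappa(D)$. Hence $-\varkappa(D)\in\mathcal V$ and $A^H=A_D$. It follows that $D$ is cylindrical and that $\varphi(t)=t+\sum_{i\ge1}c_is^i$ with $c_i\in k$. Put $d=d_D$.

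If $c_i\ne0$, then $c_i/\bar t$ is $G$-semiinvariant of weight~$i\mu$, so $di\langle\rho,\mu\rangle=-1$ by~\eqref{eq_j}. As $c_1\ne0$, all other $c_i$ vanish. Rescaling~$t$, we get $\varphi(t)=t+s$ with $\bar t$ semiinvariant of weight~$-\mu$. In particular $\mu\in M_D$.

The weight $\mu$ determines $D$ by Proposition~\ref{prop_basic}(b). It then determines $t$ up to $t\mapsto ct+b$ with $c\in\KK^\times$ and $b\in k$. So it determines~$H$.

If $\langle\rho,\lambda\rangle=1$, then $\partial_df_\lambda\ne0$. Hence $e=d\mu$ lies in $M\cap\mathfrak X(G)$, and $\langle\rho,e\rangle=-1$. The function $f_{-e}$ is a polynomial in $t$ of degree~$d$. The group $B$ permutes its monic irreducible factors up to constants, so they are $B$-semiinvariant, and their degrees are divisible by~$d$. Thus $f_{-e}$ is irreducible in $k[t]$. Since $\ord_D$ is trivial on~$k$, it is the order at a prime of~$k[t]$. Therefore $\ord_Df_{-e}=1$. Together with Proposition~\ref{prop_basic}(b), this gives $e\in\mathfrak R_D$.

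\emph{Sufficiency.} Let $D$ be cylindrical, $d=d_D$, $\mu\in M_D$, and $e=d\mu\in\mathfrak R_D$. Then $\mu\in\mathfrak X(G)$. By \eqref{eq_j} we can choose $t$ so that $\bar t$ is $B$-semiinvariant of weight $-\mu$ and $\bar t^d$ is the leading term of~$f_{-e}$.

We claim that $\bar t$ is $G$-semiinvariant. It is an element of $\mathcal S(Y)$, so it suffices to show that $\ord_E\bar t=0$ for every color $E$ of~$Y$. Let $\alpha\in\Pi$ move~$E$.

Suppose first that $\alpha$ does not move~$D$. Then all terms of \eqref{eq_degree} for $f_e$ are nonnegative and their sum is zero. So $f_e$ involves only equations $s_{D'}$ with $m_{D',\alpha}=0$, and it is $P_\alpha$-semiinvariant. The same then holds for~$\bar t^d$, whence $\ord_E\bar t=0$.

Suppose now that $\alpha$ moves~$D$. Over each color of $Y$ moved by $\alpha$ lies a color of $X$ moved by~$\alpha$. The latter is not~$D$, because $D$ dominates~$Y$. By \ref{S1}, $E$ is the only color of $Y$ moved by~$\alpha$. Now \eqref{eq_degree} for $\bar t$ gives $\ord_E\bar t=0$, and the claim is proved.

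Define a homomorphism of $k$-algebras $\varphi\colon k[t]\to k[t][s]$ by $\varphi(t)=t+s$. By the claim, its coefficients satisfy $g\partial_ig^{-1}=\mu(g)^i\partial_i$ for all $g\in G$. So $\partial_if_{-e}$ is either zero or $B$-semiinvariant of weight $(i-d)\mu$. This weight does not lie in $M$ for $0<i<d$. Hence $\varphi(f_{-e})=f_{-e}+s^d$, and
\[
\varphi(f_\lambda)=f_\lambda(1+s^df_e)^{\langle\rho,\lambda\rangle}\qquad(\lambda\in\Gamma).
\]
The right-hand side lies in $A[s]$ by~\eqref{eq_RD}. It follows that $\varphi(G\cdot A^U)\subseteq A[s]$. As $A[s]$ is normal, Theorem~\ref{thm_Gr} yields $\varphi(A)\subseteq A[s]$. We have obtained a $G$-root subgroup of weight~$\mu$, and it moves $D$ by Proposition~\ref{prop_basic}.
\end{proof}

\subsection{Criteria for a divisor to be cylindrical}

In this subsection we fix $D\in\mathcal D^B$ and $e\in\mathfrak R_D$.

\begin{lemma}\label{lem_Lambda}
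The group scheme $G_y$ is generated by $G_x$ and $(G_y)_{\mathrm{red}}^0$. One has $\Lambda(Y)=\Lambda(O)$ and $\dim Y=\dim X-1$.
\end{lemma}

\begin{proof}
The two subgroups generate a subgroup scheme $J\subseteq G_y$ such that $\KK(G/J)\subseteq\KK(X)$ is algebraic over~$k$. Hence $J=G_y$.

Let $D'\ne D$ be a color. Since $D$ is extremal, some $f_\lambda\in A_D$ vanishes on~$D'$. The zero set of $f_\lambda$ in $G$ is right $G_y$-stable, so $(G_y)^0_{\mathrm{red}}$ preserves each of its components. Therefore it preserves the line $\KK s_{D'}$, and so does~$G_y$. Thus $\lambda_{D'}\in\Lambda(Y)$.

If $D$ is a color, the factorization of $f_e$ expresses $\lambda_D$ as an integral combination of the other $\lambda_{D'}$ modulo~$\mathfrak X(G)$. Hence $\Lambda(O)\subseteq\Lambda(Y)$ in all cases, and the reverse inclusion is clear. In particular, $O$ and $Y$ have the same parabolic subgroup~$P$, and \ref{S3} gives the dimension.
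\end{proof}

\begin{proposition}\label{prop_cyl}
If $G_x$ is smooth, or if $U_x=U_y$, then $D$ is cylindrical.
\end{proposition}

\begin{proof}
Suppose that $U_x=U_y$. The images of $B_x$ and of $B_y\cap\Ker e$ in $T=B/U$ both equal the common kernel of $M=(M\cap\rho^\perp)\oplus\ZZ e$. Hence $B_x=B_y\cap\Ker e$. So $(\pi,f_e)$ embeds $Bx$ into $Y\times\GG_m$, and $\KK(X)=k(f_{-e})$.

Suppose that $G_x$ is smooth. The first assertion of Lemma~\ref{lem_Lambda} does not use simple connectedness. It shows that $G_y$ is smooth and that the curve $C=G_y/G_x$ is smooth and irreducible. Being homogeneous under a linear group, $C$ has completion $\overline C\simeq\PP^1$, on which $G_y$ acts. The valuation $v$ corresponds to a $G$-stable divisor of the bundle $G\times^{G_y}\overline C\to Y$, that is, to a finite $G_y$-orbit $Z\subseteq\overline C$.

Over $By$ all $B$-orbits in this bundle have codimension at most one, so $f_e$ is a morphism to $\PP^1$ there. It vanishes on~$Z$, since $v(f_e)>0$. Some torus in $B_y$ acts on $f_e$ by a nontrivial character, so $f_e|_{\overline C}$ has only one zero. Thus $Z$ is a point fixed by~$G_y$, and it defines a section of the bundle. The generic fiber is therefore $\PP^1_k$, with $v$ a rational point.
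\end{proof}

\subsection{The case $p\ne2$}

The next proof uses the contraction to a horospherical variety constructed in~\cite{Gr}.

\begin{lemma}\label{lem_vertical}
Let $p\ne2$, let $O$ be a quasi-affine spherical homogeneous space, and let $\partial\ne0$ be a $G$-semiinvariant derivation of~$\KK(O)$. Then $\partial f_\lambda\ne0$ for some $\lambda\in M$.
\end{lemma}

\begin{proof}
Assume the contrary and let $\mu\in\mathfrak X(G)$ be the weight of~$\partial$. By homogeneity, $\partial$ preserves $\mathcal A=\KK[O]\subseteq\KK[G]$.

Fix a total group order on $\mathfrak X(T)$ that first compares the values of $\sum_{\gamma\in\Delta^+}\gamma^\vee$. Grade $\KK[G]$ by giving degree $\lambda$ to the functions with $f(g\tau)=\lambda(\tau)^{-1}f(g)$ for $\tau\in T$. For nonzero $f\in\mathcal A$, let $\init(f)$ be its top component and $\omega(f)$ the degree of that component. Let $V$ be the span of~$Gf$. Evaluation at $x$ generates the $B$-module~$V^*$, so it has a nonzero component of the lowest weight, and this component is fixed by~$U^-$. It follows that $\omega(f)$ is the largest weight of $V$ and that $\init(f)\in\KK[G/U^-]$.

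The elements $\init(f)$ span a graded $G$-stable subalgebra $\gr\mathcal A\subseteq\KK[G/U^-]$ with $(\gr\mathcal A)^U\simeq\mathcal A^U$. By Theorem~\ref{thm_Gr} it has finitely many generators $\init(h_i)$. Let $\theta\in M$ be the maximum of $\omega(\partial h_i)-\omega(h_i)$ over all $i$ with $\partial h_i\ne0$. We may take the $h_i$ to be eigenvectors of the central torus. Only finitely many dominant weights with a given restriction to that torus lie below a given weight. By induction, every $f$ is a linear combination of monomials in the $h_i$ with $\omega\le\omega(f)$. So $\partial$ induces a nonzero $G$-semiinvariant derivation $\bar\partial$ of $\gr\mathcal A$ of degree~$\theta$. Since $\partial$ kills the top weight space of each~$V$, we have $\sigma:=\mu-\theta>0$.

The fraction field of $\gr\mathcal A$ is $\KK(G/J)$ for a subgroup scheme $J\supseteq U^-$ normalized by~$T$. All elements of $M$ are trivial on $T\cap J$. The value $\xi\ne0$ of $\bar\partial$ at the base point $o$ is $U^-$-invariant and has weight $\sigma$ for the action of $T$ by conjugation.

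Put $S=(\Ker\sigma)^0_{\mathrm{red}}$ and let $L$ be its centralizer in~$G$. The fixed locus of $S$ acting on $G/J$ by conjugation is smooth. Near $o$ it has the same points as~$Lo$, as one sees on $G/J_{\mathrm{red}}$. So $\xi$ is tangent to~$Lo$. Since $\sigma\ne0$, the group $L$ has semisimple rank one and its derived subgroup is not contained in~$J$.

Divide $L$ by the largest Frobenius kernel of its derived subgroup contained in~$J$. The characters $\mu$ and $\theta$ descend to the quotient. Let $\gamma$ be its positive root and $J'$ the image of $J\cap L$. The group $J'$ normalizes $\Lie J'\cap\mathfrak{sl}_2$, which is now either $\KK e_{-\gamma}$ or the negative Borel subalgebra. As $p\ne2$, it follows that $J'=T'U_{-\gamma}$ for a subgroup scheme $T'$ of the maximal torus. Hence $\sigma=\gamma$, and $\xi$ is proportional to the image of~$e_\gamma$. Its invariance under $U_{-\gamma}$ forces $[e_\gamma,e_{-\gamma}]\in\Lie T'$. So $\langle\gamma^\vee,\theta\rangle$ vanishes in~$\KK$. But $\langle\gamma^\vee,\theta\rangle=\langle\gamma^\vee,\mu-\gamma\rangle=-2$, a contradiction.
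\end{proof}

\begin{proposition}\label{prop_d}
If $p\ne2$ and $D$ is cylindrical, then $d_D=1$.
\end{proposition}

\begin{proof}
Choose $t$ such that $\bar t$ is $B$-semiinvariant, of weight~$\nu$. Let $\widetilde O$ be the complement of the zero section in $\pi^*\mathcal L^{-1}$. This is a quasi-affine spherical homogeneous space of $G\times\GG_m$ with function field $k(t,\bar t)$. The derivation $\bar t\,\partial/\partial t$ does not depend on the choice of~$t$, so it is $(G\times\GG_m)$-semiinvariant. By Lemma~\ref{lem_vertical}, $\partial f_\lambda/\partial t\ne0$ for some $\lambda\in M$. This element of $\KK(X)$ is $B$-semiinvariant of weight $\lambda-\nu$, so $\nu\in M$. Now \eqref{eq_j} gives $d_D=1$.
\end{proof}

In particular, for $p\ne2$ a divisor with $\mathfrak R_D\ne\varnothing$ is cylindrical if and only if $\KK(X)=k(f_e)$, that is, if and only if $U_x=U_y$.

\section{Stabilizers in $U$}\label{sec_stab}

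Throughout this section $p\ge5$, and $X$ is a spherical $G$-variety, not necessarily affine.

\subsection{Statement}

Let $\bq=(q_\alpha)_{\alpha\in\Pi}$ be a family in $\{1,p,p^2,\ldots,\infty\}$. For $\gamma\in\Delta^+$ let $q_\gamma$ be the minimum of the $q_\alpha$ over the support of~$\gamma$, and put $U(\bq)=\prod_{\gamma\in\Delta^+}U_\gamma[q_\gamma]$. We use Wenzel's theorem \cite{We,HL}: \emph{if $Q\supseteq B^-$ is a subgroup scheme with $Q\cap U_\alpha=U_\alpha[q_\alpha]$ for all $\alpha\in\Pi$, then $Q\cap U=U(\bq)$, and every $\bq$ occurs in this way}. The tangent space of $G/Q\supseteq U/U(\bq)$ at the base point has the $T$-weights $q_\gamma\gamma$ with $q_\gamma<\infty$.

Since $p\ge5$, the simple root vectors generate $\Lie U$. Applying this to Levi subgroups and inducting on Frobenius kernels, one sees that the groups $U_\alpha[q_\alpha]$ with $\alpha\in\Pi$ generate~$U(\bq)$.

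\begin{proposition}\label{prop_structure}
Put $\bq=\bq(O)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group scheme $U_x$ is $B$-conjugate to~$U(\bq)$.
\item Let $\mathcal F\subseteq\mathcal D$ be such that every finite $q_\alpha$ is the $p$-part of $m_{D,\alpha}$ for some $D\in\mathcal F$. Let $X^\circ\subseteq X$ be a nonempty $B$-stable open subset meeting no color in~$\mathcal F$. Then there is a $B$-equivariant isomorphism $X^\circ\simeq U/U(\bq)\times Z$, where $Z$ is a toric $T$-variety on which $U$ acts trivially.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section. The role played for $p=0$ by the derived subgroup of a Levi subgroup goes to an infinitesimal group~$F$, and a vanishing of cohomology replaces complete reducibility.

\subsection{Computations in rank one}

\begin{lemma}\label{lem_rank1}
Let $\alpha\in\Pi$ and $\bq=\bq(O)$. For $z\in P_\alpha x$, let $\overline U_z$ be the image of $U_z$ under the projection $U\to U_\alpha$.
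\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $\overline U_x\supseteq U_\alpha[q_\alpha]$.
\item Suppose that $\alpha$ moves two colors $D,D'$. Then $m_{D,\alpha}$ and $m_{D',\alpha}$ are powers of~$p$, the order of $\overline U_x$ is at most $m_{D,\alpha}$, and $\overline U_z$ has order $m_{D',\alpha}$ for $z\in D\cap P_\alpha x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subseteq\PGL_2$ be the image of $G_x\cap P_\alpha$ acting on $\PP^1=B\backslash P_\alpha$. It has an open orbit. By \ref{S1}, its finite scheme-theoretic orbits are the divisors cut out by the $s_D$ with $m_{D,\alpha}>0$. So their lengths are the numbers~$m_{D,\alpha}$.

Let $z=gx$ with $g\in P_\alpha$. The group $g^{-1}B_zg$ maps onto the stabilizer of the point $Bg$ in~$J$, and $B_z/U_z$ is diagonalizable. Hence $\overline U_z$ is conjugate to the intersection of $J$ with the maximal unipotent subgroup fixing~$Bg$.

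(a) A nonzero proper subalgebra of $\mathfrak{pgl}_2$ has a smooth normalizer, which is a Borel subgroup or the normalizer of a torus. So if $\Lie J\ne\mathfrak{pgl}_2$, then $J$ has an orbit of length at most~$2$, and $q_\alpha=1$. Otherwise $J$ contains the first Frobenius kernel, and passing to the quotient divides all the lengths by~$p$. By induction, $J$ contains the $n$-th Frobenius kernel whenever $p^n\le q_\alpha$.

(b) Here $J_{\mathrm{red}}$ is a torus~$S$, and its fixed points $a,a'$ correspond to $D,D'$. Let $V,V'$ be the maximal unipotent subgroups fixing $a',a$, respectively. Then $J=V[m]\,S\,V'[m']$ for powers $m,m'$ of~$p$. The orbits of $a$ and $a'$ have lengths $m$ and~$m'$, and $J\cap V'$ has order~$m'$. Finally, $\overline U_x$ acts freely on the orbit of~$a$.
\end{proof}

\begin{lemma}\label{lem_inv}
Let $\alpha\in\Pi$ and let $q$ be a power of $p$ dividing all elements of $\langle\alpha^\vee,M\rangle$ \textup(resp.\ of $\langle\alpha^\vee,\Lambda(O)\rangle$\textup). Then every $f_\lambda$ \textup(resp.\ every element of $\mathcal S(O)$\textup) is invariant under~$U_{-\alpha}[q]$.
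\end{lemma}

\begin{proof}
Let $s$ be such a function, of weight~$\lambda$. Suppose that $e_{-\alpha}^{(i)}s\ne0$ for some $0<i<q$, and take $i$ minimal. For $0<j\le i$ we have
\[
e_\alpha^{(j)}e_{-\alpha}^{(i)}s=\binom{\langle\alpha^\vee,\lambda\rangle-i+j}{j}e_{-\alpha}^{(i-j)}s=0,
\]
by minimality if $j<i$ and by divisibility if $j=i$. The left-hand side also vanishes for $j>i$, and the divided powers for the other simple roots commute with~$e_{-\alpha}^{(i)}$. So $e_{-\alpha}^{(i)}s$ is a semiinvariant of the same kind, of weight $\lambda-i\alpha$. Then $q$ divides~$2i$, which is impossible.
\end{proof}

\subsection{Auxiliary results}\label{ss_aux}

Fix a family $\bq$ such that every simple factor of $G$ has a simple root with $q_\alpha=1$. Let $\hat q$ be a power of $p$ larger than $pq_\alpha$ for all finite~$q_\alpha$, and put $\hat q_\alpha=\min(q_\alpha,\hat q)$. Let $F\subseteq G$ be the subgroup scheme generated by the groups $U_{\pm\alpha}[\hat q_\alpha]$ with $\alpha\in\Pi$. It is infinitesimal, is normalized by~$T$, has no nontrivial characters, and contains $\alpha^\vee(\mu_{\hat q_\alpha})$.

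We shall let $F$ act on finitely many $U$-varieties chosen independently of~$\hat q$. By noetherianity, for large $\hat q$ the fixed locus of $F$ in each of them is fixed by~$U(\bq)$. We always take $\hat q$ this large.

Call a simple factor \emph{exceptional} if $p=5$, the factor has type $\mathsf G_2$, and $(q_\alpha,q_\beta)=(5,1)$ for its short and long simple roots $\alpha,\beta$. Let $R$ be the product of the $U_\gamma$ over all positive roots $\gamma\ne\alpha$ of all exceptional factors, and put $\mathfrak r=\Lie R$. This is the unipotent radical of a parabolic subgroup $RL$ with $FT\subseteq L$. It is trivial unless $p=5$.

\begin{lemma}\label{lem_H1}
Let $V$ be a finite-dimensional $FT$-module each of whose nonzero weights has the form $q_\gamma\gamma$, where $\gamma\in\Delta^+$ is not a root of~$R$. Then $H^1(F,V)=0$.
\end{lemma}

\begin{proof}
The space $H^1(F,V)$ is the sum of the spaces $\Ext^1_{FT}(\KK_\sigma,V)$ over the characters $\sigma$ of $FT/F$. Let $E$ be an extension of $\KK_\sigma$ by~$V$. We need an $F$-invariant vector in $E_\sigma\setminus V$. A vector is $F$-invariant if it is killed by all $e_{\pm\delta}^{(r)}$, where $\delta\in\Pi$ and $r<\hat q_\delta$ is a power of~$p$. Note that $\hat q_\delta$ divides $\langle\delta^\vee,\sigma\rangle$.

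Suppose that $\sigma+\varepsilon r\delta$ is a weight of~$V$ for such a pair $(\delta,r)$ and some $\varepsilon=\pm1$. Its pairing with $\delta^\vee$ is $2\varepsilon r$ modulo~$\hat q_\delta$. So this weight is nonzero, say equal to~$q_\gamma\gamma$, and
\[
q_\gamma\langle\delta^\vee,\gamma\rangle\equiv2\varepsilon r\pmod{\hat q_\delta}.
\]
As $|\langle\delta^\vee,\gamma\rangle|\le3<p$, we get $q_\gamma=r$, and hence $\gamma\ne\delta$. Moreover, either $\langle\delta^\vee,\gamma\rangle=2\varepsilon$, or $\langle\delta^\vee,\gamma\rangle=-3\varepsilon$ and $\hat q_\delta=5r$. In the second case $\gamma$ would be a root of~$R$. So $\sigma=r\gamma_0$, where $\gamma_0=\gamma-\varepsilon\delta$ is a root orthogonal to $\delta$ and of the same length, and $\gamma_0\pm\delta$ are roots.

Thus $\sigma$ determines $r$ and~$\gamma_0$. It also determines~$\delta$. Indeed, for a second such simple root $\delta'$ we would have $(\gamma_0+\delta,\gamma_0+\delta')=|\delta|^2+(\delta,\delta')>0$, so that $\delta-\delta'$ would be a root. Hence all the operators above kill~$E_\sigma$, with the possible exception of one pair $a=e_\delta^{(r)}$, $b=e_{-\delta}^{(r)}$.

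For this pair, $\gamma_0$ and $\delta$ span a root system of type~$\mathsf B_2$. So the weights of $E$ in $\sigma+\ZZ\delta$ are among $\sigma$ and $\sigma\pm r\delta$. The operators $e_{\pm\delta}^{(i)}$ with $0<i<r$ vanish on these weight spaces. Therefore $[a,b]$ acts on them by $0$ and~$\pm2$, respectively. Take $w\in E_\sigma\setminus V$ and replace it by $w-\frac12baw$, so that $aw=0$. Then $abw=0$ and $b^2w=0$, whence $-2bw=[a,b]bw=0$. So $w$ is invariant.
\end{proof}

The next lemma is a standard piece of deformation theory.

\begin{lemma}\label{lem_fixed}
Let $W\to S$ be a smooth morphism of $\KK$-schemes of finite type, and let a finite group scheme $F$ act on $W$ over~$S$. Let $w$ be a fixed point with relative tangent space~$V$, and suppose that $H^1(F,V)=0$. Then $W^F\to S$ is smooth at $w$ with relative tangent space~$V^F$, and the same vanishing holds at all nearby fixed points.
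\end{lemma}

\begin{proof}
Consider a small extension of Artinian local rings over $S$ with kernel~$I$. The lifts of a fixed point centered at $w$ form an $F$-equivariant torsor under $V\otimes I$. This torsor has a fixed point, since its class lies in $H^1(F,V)\otimes I=0$. For the last assertion, the Hochschild complex of the relative tangent bundle on $W^F$ is a complex of vector bundles, so its exactness in degree one is an open condition.
\end{proof}

By a \emph{retraction} of a variety $W$ with actions of $B$ and $F$ we mean a morphism $W\to RL/L\simeq R$ equivariant for both groups. Then $W\simeq R\times W'$ for any fiber~$W'$. If $W'$ contains an $F$-fixed point~$w$, then $W'$ is $F$-stable and $T_wW'\simeq T_wW/\mathfrak rw$.

It suffices to construct retractions for one exceptional factor at a time. For such a factor, let $\zeta$ be the differential of the fundamental coweight dual to~$\beta$. It acts on $\mathfrak r$ with the eigenvalues $1$ and~$2$, so $RL/L\simeq\zeta+\mathfrak r$ via the adjoint action. Suppose that $s$ is an $F$-invariant and $B$-semiinvariant section of a $G$-linearized line bundle, of weight $\lambda$ with $d\lambda(\zeta)\ne0$. As in \cite{BLV,Kn94}, consider the map
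\begin{equation}\label{eq_moment}
w\mapsto\bigl(\xi\mapsto(\xi s/s)(w)\bigr)\in\mathfrak g_2^*.
\end{equation}
All these functionals restrict to $d\lambda$ on the parabolic subalgebra of $\mathfrak g_2$ with nilradical~$\mathfrak r$. The Killing form is nondegenerate for $p=5$, and it identifies the set of such functionals with $c\zeta+\mathfrak r$ for some $c\ne0$. So \eqref{eq_moment} gives a retraction wherever it is regular.

\subsection{A fixed point in the open orbit}

Proposition~\ref{prop_structure} is unchanged if we discard a simple factor acting trivially on~$X$, or divide a simple factor by a Frobenius kernel acting trivially. So we assume that the first Frobenius kernel of every simple factor acts nontrivially.

\begin{lemma}\label{lem_generic}
Put $\bq=\bq(O)$. Every simple factor has a simple root with $q_\alpha=1$, and $U(\bq)$ fixes a point of~$Bx$.
\end{lemma}

\begin{proof}
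\emph{Step 1.} If $O_0=O$ is not complete, take an equivariant projective completion, blow up its boundary, and normalize. By \ref{S1} we find a spherical orbit $O_1$ of codimension one. The variety $X_0=O_0\cup O_1$ is normal, hence smooth. Repeating this, we obtain smooth varieties $X_i=O_i\cup O_{i+1}$ ending with $O_n=G/Q$, where $Q\supseteq B^-$. Write $Q\cap U=U(\bq')$.

Suppose that $q'_\alpha\ge p$ for all simple roots of some simple factor. Then its first Frobenius kernel $K$ acts trivially on~$O_n$. Since $\Lie K$ is perfect, $K$ has no nontrivial characters and $H^1(K,\KK)=0$. So $K$ acts trivially on the tangent spaces of $X_{n-1}$ along~$O_n$, and hence on $X_{n-1}$ by Lemma~\ref{lem_fixed}. By induction it acts trivially on~$O$, contrary to our assumption. Thus \S\,\ref{ss_aux} applies to~$\bq'$. Let $F$ and $R$ be the corresponding groups.

\emph{Step 2.} We show by descending induction that the open $B$-orbit of $O_i$ contains an $F$-fixed point $x_i$ such that $\mathfrak r\to T_{x_i}O_i$ is injective and
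\[
H^1(F,T_{x_i}O_i/\mathfrak rx_i)=0.
\]
For $i=n$, take the base point and apply Lemma~\ref{lem_H1}. Now let $w=x_{i+1}$ be given. Put $E=Bw$, and let $W\subseteq X_i$ be the union of $E$ and the open $B$-orbit. This is an open subset, and $\mathfrak r$ spans a subbundle of its tangent bundle of rank $\dim\mathfrak r$.

We first construct a retraction of~$W$, one exceptional factor at a time. Let $M_i$ be the weight lattice of~$O_i$. For $\lambda\in M_i$, the leading term of $f_\lambda$ along $E$ is a section of a power of the conormal bundle and does not vanish at~$w$. As $F$ acts trivially on the conormal line at~$w$, the weight $\lambda$ is trivial on $T\cap F$. By Lemma~\ref{lem_inv}, every $f_\lambda$ is $F$-invariant.

If $d\lambda(\zeta)\ne0$ for some $\lambda\in M_i$, use \eqref{eq_moment} with $s=f_\lambda$. This map is regular on~$W$, because $\Lie G$ is tangent to~$E$.

Otherwise, the subgroup $\mu_5\subseteq T$ with Lie algebra $\KK\zeta$ lies in the image in $B/U$ of the stabilizer of a general point of~$W$. A trigonalizable group scheme splits over its unipotent part, and diagonalizable subgroups of $B$ are $U$-conjugate into~$T$ \cite[IV, \S\,2, 3.5]{DG}. So the vector field $\zeta$ vanishes at some point of the open $B$-orbit. As $\Ad(B)\zeta=\zeta+\mathfrak r$, this field lies in the subbundle spanned by $\mathfrak r$ on that orbit, hence on all of~$W$. Sending a point to the unique element of $\zeta+\mathfrak r$ that vanishes there is the required morphism.

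Let $E'\subseteq W'$ be the fibers through $w$ of the retraction on $E$ and on~$W$. Both are smooth, $H^1(F,T_wE')=0$, and $T_wW'/T_wE'$ is the trivial module. By Lemma~\ref{lem_H1} we get $H^1(F,T_wW')=0$. Moreover, $(T_wW')^F\not\subseteq T_wE'$. Lemma~\ref{lem_fixed} now provides a point $x_i\in W'\setminus E'$ with the required properties.

\emph{Step 3.} We may take $x=x_0$, so that $U(\bq')\subseteq U_x$. The order of the stabilizer of a point in a given Frobenius kernel of $U$ is constant on $B$-orbits and upper semicontinuous on each~$X_i$. Comparing $x_0$ with~$x_n$, we see that $U(\bq')$ is the identity component of~$U_x$. Lemma~\ref{lem_rank1}(a) then gives $q_\alpha\le q'_\alpha$ for all~$\alpha$, and both assertions follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_structure}}

Let $F$ and $R$ correspond to $\bq=\bq(O)$. For part (a) take $\mathcal F=\mathcal D$.

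For $D\in\mathcal F$ let $V_D$ be the span of~$Gs_D$. Let $\mathbf A\subseteq\prod_{D\in\mathcal F}\PP(V_D^*)$ be the affine space on which no $s_D$ vanishes. It is $B$-stable and $F$-stable. The functions $gs_D/s_D$ on $X$ have poles only along~$D$, since their order along a $G$-stable divisor is a homomorphism $G(\KK)\to\ZZ$. They define an equivariant morphism $\psi\colon X^\circ\to\mathbf A$. Let $W$ be the closure of its image.

A strictly dominant cocharacter of $T$ contracts $\mathbf A$ to the point $o$ formed by the lowest weight lines. So $o\in W$, and $\KK[W]$ is positively graded with vertex~$o$. The stabilizer of $o$ in $G$ contains~$B^-$. The identity $e_\alpha^{(i)}e_{-\alpha}^{(i)}s_D=\binom{m_{D,\alpha}}{i}s_D$ and the hypothesis on $\mathcal F$ show that it meets $U_\alpha$ in $U_\alpha[q_\alpha]$. By Wenzel's theorem, $U_o=U(\bq)$.

With $P$ as in \ref{S3}, we have $U=P_uU(\bq)$, and $P_u\cap U(\bq)$ has finite order~$n$. The morphism
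\[
P_u\times W\to W\times W,\qquad(u,w)\mapsto(uw,w),
\]
is graded and has a finite fiber over the vertex, so it is finite. Hence the stabilizer scheme $\mathcal J\subseteq P_u\times W$ is finite over~$W$. Its fibers have order at most~$n$, by contraction to~$o$. They have order at least $n$ on the dense orbit by Lemma~\ref{lem_generic}, hence everywhere. So $\mathcal J$ is flat over~$W$. For a point $x$ as in Lemma~\ref{lem_generic} we obtain $U(\bq)\subseteq U_x\subseteq U_{\psi(x)}=U(\bq)$, which proves~(a).

The quotient $\mathcal R=(P_u\times W)/\mathcal J$ is smooth over~$W$, and its fibers are the $P_u$-orbits. The map $\mathcal R\to W\times W$ is a finite monomorphism, so $\mathcal R$ is a closed equivalence relation on~$W$. The $P_u$-orbits in $Bx$ are the $U$-orbits, which are the fibers of the map given by all the~$f_\lambda$. They are $F$-stable by Lemma~\ref{lem_inv}, and so are their images in~$W$. Since $\mathcal R$ is reduced, it is stable under the action of $F$ on the first factor.

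Each exceptional factor has $q_\beta=1$, so some $s_D$ with $D\in\mathcal F$ satisfies $d\lambda_D(\zeta)\ne0$. This section is $F$-invariant by Lemma~\ref{lem_inv}. Thus \eqref{eq_moment} gives a retraction of~$W$. Applying it to the first factor, we get $\mathcal R\simeq R\times\mathcal R'$ over~$W$, with $\mathcal R'$ stable under~$FT$. By Lemmas~\ref{lem_H1} and~\ref{lem_fixed}, the morphism $(\mathcal R')^F\to W$ is smooth at $(o,o)$. Cut $(\mathcal R')^F$ by $T$-eigenfunctions that restrict to local coordinates on its fiber at this point. The result is graded and \'etale over $W$ at the vertex, hence isomorphic to~$W$. We obtain a $T$-equivariant morphism $\sigma\colon W\to W^F$ with $(\sigma(w),w)\in\mathcal R$.

Choose $\dim P_u$ eigenfunctions of $T$ on $W$ whose restrictions generate the ideal of $o$ in $\KK[P_uo]$, and let $S\subseteq W$ be their zero scheme. Consider the morphisms
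\[
U/U(\bq)\times S\longrightarrow\mathcal R|_S\longrightarrow W,\qquad(u,w)\mapsto(u\sigma(w),w)\mapsto u\sigma(w).
\]
The first is an isomorphism on each fiber over~$S$, because all stabilizers in $P_u$ have order~$n$. So it is an isomorphism. The fiber of the second over $o$ is the reduced point $S\cap P_uo$. By the graded Nakayama lemma, the second morphism is a closed immersion. It is an isomorphism, since $\dim\mathcal R|_S\ge\dim W$ and $W$ is integral.

Composing $\psi$ with the resulting projection, we get a $B$-equivariant morphism $X^\circ\to U/U(\bq)$. Let $Z$ be its fiber over the base point, so that $X^\circ\simeq U\times^{U(\bq)}Z$. We may assume that $x\in Z$. Then $U_x\subseteq U(\bq)$, and equality holds by~(a). So $Z\cap Bx=TU(\bq)/B_x$ is a reduced $T$-orbit on which $U(\bq)$ acts trivially. It is schematically dense in~$Z$, because $U\times Z\to X^\circ$ is flat. Hence $Z$ is integral and $U(\bq)$ acts trivially on it. So $X^\circ\simeq U/U(\bq)\times Z$, and $Z$ is normal. This proves~(b). \qed

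\section{Main results}\label{sec_main}

Let $X$ again be an affine spherical $G$-variety.

\begin{theorem}\label{thm_main}
Suppose that $p\ne2,3$, or that $p=3$ and the open $G$-orbit has smooth stabilizers. Then taking the weight is a bijection from the set of $G$-root subgroups on $X$ onto $\bigsqcup_{D\in\mathcal D^B}\mathfrak R_D$. The subgroup of weight $e\in\mathfrak R_D$ moves $D$ and acts on $\KK[X]^U$ by
\[
f_\lambda\mapsto f_\lambda(1+sf_e)^{\langle\varkappa(D),\lambda\rangle}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_general} and Proposition~\ref{prop_d}, it suffices to show that every $D$ with $\mathfrak R_D\ne\varnothing$ is cylindrical. For smooth stabilizers, and in particular for $p=0$, this is Proposition~\ref{prop_cyl}. Let $p\ge5$. Lemma~\ref{lem_Lambda} gives $\bq(Y)=\bq(O)$. By Proposition~\ref{prop_structure}(a), the groups $U_x\subseteq U_y$ are conjugate, hence equal. So Proposition~\ref{prop_cyl} applies again.
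\end{proof}

For a $G$-stable divisor, $\varkappa(D)$ lies in~$\mathcal V$. The condition $-\varkappa(D)\in\mathcal V$ then says that $\varkappa(D)$ is orthogonal to all spherical roots, which is the condition found in~\cite{AA}.

\begin{theorem}\label{thm_divisors}
Let $p\ge5$. A divisor $D\in\mathcal D^B$ is moved by a $B$-root subgroup on $X$ if and only if the following two conditions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $D$ is extremal.
\item For every $\alpha\in\Pi$ moving $D$ there is a color $D'\ne D$ with $0<m_{D',\alpha}\le m_{D,\alpha}$.
\end{enumerate}
In particular, every $G$-stable prime divisor is moved by a $B$-root subgroup.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop_basic}(b,\,c,\,d) and Lemma~\ref{lem_rank1}(b).

Suppose that they hold. By (1), there is a $B$-semiinvariant $f\in\KK[X]$ that vanishes on every element of $\mathcal D^B$ except~$D$. By (2) and Lemma~\ref{lem_rank1}(b), Proposition~\ref{prop_structure}(b) applies to $\mathcal F=\mathcal D\setminus\{D\}$ and $X^\circ=\{f\ne0\}$. The toric variety $Z$ is affine and has exactly one $T$-stable prime divisor. So it is the product of $\AA^1$ and a torus. The translations of $\AA^1$ form a $B$-root subgroup $\sum_is^i\partial_i$ on $X^\circ$ that moves $D$ and fixes~$f$. As in~\cite{AZ1}, we pass to the replica $\sum_is^if^{ni}\partial_i$. For large $n$ it maps a finite generating set of $\KK[X]$ into $\KK[X][s]$, so it is the required subgroup.

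Finally, let $D$ be $G$-stable, so that (2) is empty. The ideal of the union of the other elements of $\mathcal D^B$ has nonzero image in~$\KK[D]$, and this image contains a $B$-eigenvector. By \cite[Lemma~2.4]{Kn91}, $\varkappa(D)$ spans an extremal ray of the colored cone of the closed orbit, and this ray contains the image of no other divisor through that orbit. By the affineness criterion \cite[Theorem~6.7]{Kn91}, that cone is a face of $\mathcal E$ containing the image of no remaining color. So $D$ is extremal; compare \cite[\S\,4.3]{AA}.
\end{proof}

\section{Examples}\label{sec_ex}

\begin{example}[An extremal color of type $a$ that cannot be moved]
Let $p\ge5$ and let $q>1$ be a power of~$p$. Let $G=\SL_2\times\GG_m^2$ act on $X=\KK^2\oplus\KK^2$, where $\SL_2$ acts on the second summand through the $q$-th power Frobenius map and $\GG_m^2$ scales the summands. In coordinates $(v,w)$, the $B$-stable prime divisors $D_1,D_2,D_3$ are given by $v_2$, $w_2$, and $h=v_1^qw_2-v_2^qw_1$. All three are extremal. The colors $D_1,D_2$ are of type~$a$, with $m_{D_1,\alpha}=1$ and $m_{D_2,\alpha}=q$. So $D_1$ is moved by no $B$-root subgroup, although it satisfies the criterion of~\cite{AZ1}. The $G$-root subgroups are $w_i\mapsto w_i+sh^nv_i^q$ with $n\ge0$.
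\end{example}

\begin{example}[Horospherical varieties for $p=2$ and $p=3$]
Let $G_0=\SL_2\times\SL_2$ if $p=2$ and $G_0=\SL_3$ if $p=3$. Let $\alpha,\beta$ be the simple roots and $\omega_\alpha,\omega_\beta$ the fundamental weights. In both cases $\alpha-\beta=p(\omega_\alpha-\omega_\beta)$. Put $\xi=e_\alpha+e_\beta$ and $\mathfrak j=\mathfrak b_0^-\oplus\KK\xi$, where $\mathfrak b_0^-=\mathfrak t_0\oplus\mathfrak u^-$ is the negative Borel subalgebra. We have
\[
[\mathfrak t_0,\xi]\subseteq\KK\xi,\qquad[\mathfrak u^-,\xi]\subseteq\mathfrak b_0^-,\qquad\xi^p=0,\qquad\Ad(U^-)\xi\subseteq\xi+\mathfrak b_0^-.
\]
So $\mathfrak j$ is a restricted subalgebra normalized by~$U^-$. Let $J$ be the product of $U^-$ and the subgroup of height one with Lie algebra~$\mathfrak j$. Then $\Lie J=\mathfrak j$. (Horospherical subgroup schemes with non-parabolic normalizer were observed in~\cite{MT}. We do not use the classification stated there for $p>2$, with which the case $p=3$ should be compared.)

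Put $G=G_0\times\GG_m$, $Y_0=\Spec\KK[G_0/U^-]$, and $\widetilde X=Y_0\times\AA^1$. Let $c\in\GG_m$ scale the coordinate $t$ on $\AA^1$ and act on $Y_0$ by right translation by~$\alpha^\vee(c)$. The open orbit of $\widetilde X$ is $G/U^-$. The algebra $\KK[\widetilde X]\cap\KK(G/J)$ contains all $p$-th powers. Its spectrum $X$ is therefore a normal affine horospherical variety homeomorphic to~$\widetilde X$. The function $t$ has a simple zero along a $G$-stable prime divisor $D\subseteq X$ and no other zeros. The valuation $-\deg_t$ is $G$-invariant, so the weight of $1/t$ lies in~$\mathfrak R_D$.

However, no $B$-root subgroup moves~$D$. Let $x$ be the base point of $G/J$ and $b\in B$. The Lie algebra of $U_{bx}$ is $\KK\Ad(b)\xi$. This line determines $(\alpha-\beta)(b)$, that is, the value $f_{\alpha-\beta}(bx)$. A $B$-root subgroup preserves stabilizers in~$U$, so it fixes~$f_{\alpha-\beta}$. This function has nonzero order along~$D$, because $\langle\alpha^\vee,\alpha-\beta\rangle\ne0$.

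Now put $X'=\Spec\KK[Y_0]^p[t]$. The map $X\to X'$ is an equivariant homeomorphism. Both weight lattices are generated by $p\omega_\alpha$, $p\omega_\beta$, and the weight of~$t$. On both varieties the colors have equations of weights $p\omega_\alpha$ and~$p\omega_\beta$. For $X$ this holds because $\xi$, acting on the right, does not preserve the lines spanned by the reduced equations. So $M$, $\Gamma$, $\mathcal V$, $\varkappa$ and the numbers $m_{D,\alpha}$ are the same for $X$ and~$X'$. On~$X'$, the $G$-root subgroup $t\mapsto t+s$ moves the divisor $t=0$. Thus for $p=2,3$ these data determine neither the $G$-root subgroups nor the divisors that can be moved.
\end{example}

\begin{example}[Smooth stabilizers for $p=2$: a divisor that cannot be moved]
Let $G=\SL_2\times\GG_m$ act on the space $X$ of binary forms $ax^2+bxy+cy^2$. This is a spherical variety, and the orbit map of $xy$ is smooth. The divisor $b=0$ is $G$-stable. The group $U$ acts by $c\mapsto c+bu+au^2$, so the stabilizer in $U$ of a general point is $\{0,b/a\}$. Hence every $B$-root subgroup fixes $b/a$ and preserves the divisor $b=0$.
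\end{example}

\begin{example}[Smooth stabilizers for $p=2$: a weight outside $M$]
Let $Q$ be a nondegenerate quadratic form on $\KK^{2n+1}$ with $n\ge2$. Let $r$ span the radical of its polar form $(\cdot\,,\cdot)$, with $Q(r)=1$. Put
\[
X=\{(v,w)\mid Q(v)=Q(w)=0,\ (v,w)=1\},
\]
and let $G=\SO_{2n+1}\times\GG_m$ act with $c(v,w)=(cv,c^{-1}w)$. This is an affine spherical homogeneous space with smooth stabilizer $\SO_{2n-1}\times\GG_m$. The formula
\[
(v,w)\mapsto(v,\ w+sr+s^2v)
\]
defines a $G$-root subgroup, of weight~$\mu$ say. Let $\ell$ be the $B$-semiinvariant linear form on~$\KK^{2n+1}$; it vanishes on~$r$. The subgroup moves the color $D=\{\ell(w)=0\}$. The function $\ell(v)/\ell(w)$ has weight $2\mu$ and a simple pole along~$D$. So $d_D=2$ and $\mu\notin M$.
\end{example}

\end{document}
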